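\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\title[Lifting harmonic morphisms with almost minimal genus]{Lifting harmonic morphisms with almost minimal genus in positive residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini, Baker, Brugall\'e and Rabinoff proved that a tame finite harmonic morphism of metric graphs lifts to a morphism of curves if enough genus is placed at the vertices of the source. In residue characteristic $p>0$ their theorem gives no bound on this genus. We show that at a vertex of local degree $d$ it suffices to exceed the Riemann--Hurwitz lower bound by $C_p\log d$, where $C_p$ depends only on $p$. No tameness hypothesis is needed. The main step is an approximate solution of the Hurwitz existence problem in characteristic $p$, valid for all degrees and all ramification profiles.
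\end{abstract}

\maketitle

{\small We fix a prime $p$ and a complete, algebraically closed, nontrivially valued non-Archimedean field $K$ whose residue field $k$ has characteristic $p$. The characteristic of $K$ may be $0$ or $p$. We write $\cO_K$ for the valuation ring and $\Lambda$ for the value group. Constants implied by $O(\cdot)$ depend only on $p$.}

\section{Introduction}

\subsection{}
A finite morphism of smooth proper $K$-curves induces a finite harmonic morphism between suitable skeleta. Conversely, let $\phi:\Gamma'\to\Gamma$ be a finite harmonic morphism of $\Lambda$-metric graphs, with $\Gamma$ augmented by a genus function $g$. Amini, Baker, Brugall\'e and Rabinoff \cite[Theorem 3.11]{ABBR2} proved that if $\phi$ is tame, meaning that its expansion factors are prime to $p$, then it is liftable for \emph{some} genus function on $\Gamma'$. This leaves the following question.
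\begin{itemize}
\item[(Q)] How much genus does a lift of $\phi$ need at each vertex of $\Gamma'$?
\end{itemize}
In residue characteristic zero, (Q) is a question about products of permutations, and an explicit bound is given in \cite[Remark 3.13]{ABBR2}. In residue characteristic $p$ there is no such translation once the local degree reaches $p$, and no bound is given there.

We use the terminology of \cite{ABBR1,ABBR2}. Choose vertex sets with $V(\Gamma')=\phi^{-1}(V(\Gamma))$. For a finite vertex $v$ of $\Gamma'$, let $d_v$ be the local degree of $\phi$. Let $d_u$ be the expansion factor in a tangent direction $u\in T_v(\Gamma')$, and let $w_v$ be the number of these directions with $p\mid d_u$. Put
\[
g_0(v)=\max\Bigl\{0,\ \Bigl\lceil 1+d_v\bigl(g(\phi(v))-1\bigr)+\frac{w_v}2+\frac12\sum_{u\in T_v(\Gamma')}(d_u-1)\Bigr\rceil\Bigr\}.
\]
This is the least genus that the Riemann--Hurwitz formula allows for a separable map of residue curves at $v$. Our main result says that it is correct up to a logarithmic error.

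\begin{thmA}
There is an effectively computable constant $C_p$ with the following property. Let $\phi:\Gamma'\to\Gamma$ be any finite harmonic morphism of $\Lambda$-metric graphs, with $\Gamma$ augmented. Let $g'$ be a genus function on $\Gamma'$ supported on the finite vertices, such that
\[
g'(v)\ \ge\ g_0(v)+C_p\log d_v
\]
for every finite vertex $v$, with equality if $d_v=1$. Then $\phi:(\Gamma',g')\to(\Gamma,g)$ lifts to a finite morphism of triangulated punctured $K$-curves.

Conversely, every lift of $\phi$ has genus at least $g_0(v)$ at each vertex $v$ where its residue map is separable. This includes every vertex with at least one expansion factor prime to $p$.
\end{thmA}

Suppose that every finite vertex has an expansion factor prime to $p$, as in the tame case. Then the least genus of the source of a lift is
\[
h_1(\Gamma')+\sum_v g_0(v)+O\Bigl(\sum_v\log d_v\Bigr).
\]
The error term does not involve the valences, the edge lengths or the genus function of $\Gamma$.

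\subsection{Covers in characteristic $p$}
Theorem A rests on the following existence theorem.

\begin{thmB}
Let $d\ge2$ and $g\ge0$, and let $\mu_1,\dots,\mu_s$ be partitions of $d$. Let $g_0\ge 0$ be the least genus that the Riemann--Hurwitz formula allows for a connected separable cover of a genus $g$ curve with these ramification profiles. Then for every integer $g'\ge g_0+C_p\log d$, a general $s$-pointed curve of genus $g$ over $k$ has a connected separable cover of degree $d$ and genus $g'$ with profile $\mu_i$ over the $i$-th point.
\end{thmB}

Further branch points are allowed; a formula for $g_0$ is given in \S\ref{par:data}. Theorem B implies, for instance, that any tame branch datum satisfying the Riemann--Hurwitz formula occurs in characteristic $p$ after adding $O(\log d)$ branch points.

The proof combines two constructions special to characteristic $p$. When the expected genus is small, we group the parts of each $\mu_i$ into blocks of $p$ and replace each block by its mean. We realize the resulting datum of degree $d/p$ by induction and compose with Frobenius. A dimension count then shows that this inseparable map deforms to a separable one. When the expected genus is large, we use a degenerating Artin--Schreier cover of an elliptic curve. It has a bounded amount of extra ramification, yet it lets us alter arbitrarily many parts in all the fibers at once. Each construction is applied $O(\log d)$ times at bounded cost.

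The error term cannot be omitted (Example~\ref{eg:power}). We do not know whether it can be replaced by a constant, or whether $C_p$ can be taken independent of $p$. We prove no lower bound at vertices where the residue map is inseparable, and we do not prescribe the lift of $\Gamma$ in advance.

\subsection{Organization of the paper}
Section~\ref{sec:data} collects elementary operations on covers and deduces Theorem A from Theorem B. Sections~\ref{sec:frob} and~\ref{sec:AS} contain the two constructions. They are combined in Section~\ref{sec:proof} to prove Theorem B.

\subsection{Related work}
In characteristic zero, the existence of covers with given profiles is the Hurwitz existence problem. See Edmonds--Kulkarni--Stong \cite{EKS}, and Song--Wen--Zhang \cite{SWZ} for its recent solution in prime degree. Such results carry over to characteristic $p>d$ by \cite{SGA1}. For $p\le d$, exact results are known for special types of profiles. Osserman \cite{O1} treats genus zero covers with one ramification point in each branched fiber, when there are three branch points or all indices are less than $p$. Further families appear in \cite{BO,BZ}. Theorem B gives up exactness in order to cover all profiles.

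Degenerations of separable maps to inseparable ones were studied by Osserman \cite{O2}. Building covers from an inseparable component and wildly ramified tails goes back to Raynaud \cite{Ra} and Wewers \cite{We}, and is the method of \cite{SWZ}. The property of blocks used in Lemma~\ref{lem:frob}, that no nonempty proper subsum vanishes modulo $p$, also appears in \cite{SWZ}, where it comes from Henrio \cite{He}.

Tame morphisms of metrized complexes are lifted in \cite{ABBR1}, and minimally wild ones by Brezner--Temkin \cite{BT}; see also Liu \cite{Liu} on lifting covers of nodal curves. The tools of Section~\ref{sec:data} are applications of formal patching \cite{HS}, and we claim no novelty for them. Our contribution is the control of the genus.

\section{Branch data and lifts}\label{sec:data}

\subsection{Branch data}\label{par:data}
A \emph{datum} is a tuple $D=(d,g;\mu_1,\dots,\mu_s)$, where $d\ge1$, $g\ge0$, and the $\mu_i$ are partitions of $d$, possibly trivial. The number of parts of $\mu_i$ is $l(\mu_i)$. A part is \emph{wild} if it is divisible by $p$, and \emph{tame} otherwise. The datum is \emph{tame} if all its parts are. Let $w(D)$ be the number of wild parts, and set
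\[
b(D)=\sum_i\bigl(d-l(\mu_i)\bigr),\qquad \chi(D)=d(2-2g)-b(D).
\]

A \emph{cover} is a finite, generically \'etale morphism $f:Y\to C$ of smooth proper curves, with $C$ connected. It has \emph{type} $D$ if it has degree $d$, the genus of $C$ is $g$, and $C$ carries distinct marked points $x_1,\dots,x_s$ over which the profiles are $\mu_1,\dots,\mu_s$. It may be branched elsewhere, tamely or wildly. If $Y$ is connected of genus $g'$, we call $f$ a \emph{realization} of $D$ in genus $g'$. By spreading out and specializing, it is enough to construct covers over an algebraically closed extension of $k$.

Write $\chi(Y)$ for the sum of $2-2g(Y_j)$ over the components $Y_j$ of $Y$, and put
\[
R(f)=\chi(D)-\chi(Y).
\]
By the Riemann--Hurwitz formula, $R(f)$ is the degree of the different minus $b(D)$. At a point of index $e$ the different exponent is $e-1$ if $p\nmid e$, and is at least $e$ otherwise. Hence $R(f)\ge w(D)$. If $D$ is tame, $R(f)$ is the degree of the different outside the marked fibers. Every realization of $D$ therefore has genus at least
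\[
g_0(D)=\max\Bigl\{0,\ \Bigl\lceil 1+\frac{w(D)-\chi(D)}2\Bigr\rceil\Bigr\}.
\]
This is the integer $g_0$ of Theorem B.

Let $\gamma(D)$ be the least genus of a realization of $D$, or $\infty$ if there is none. Then
\[
\rho(D)=\chi(D)+2\gamma(D)-2
\]
is the least value of $R$ on a realization.

\subsection{Patching}\label{par:patch}
We use the following standard form of formal patching; compare \cite{HS}. Let $A$ be a complete Noetherian local ring with residue field $k$. Let $\cC$ be a flat projective $A$-scheme whose special fiber $C_0$ is a reduced curve. Let $f_0:Y_0\to C_0$ be a finite morphism of reduced curves, \'etale over the complement of a finite set $\Sigma$. For each $x\in\Sigma$, let $B_x$ be a finite $\widehat\cO_{\cC,x}$-algebra which is flat over $A$ and lifts the completion of $f_{0*}\cO_{Y_0}$ at $x$. \emph{Then $f_0$ lifts to a finite morphism $\cY\to\cC$, with $\cY$ flat over $A$, which induces the $B_x$ and is \'etale over a neighborhood of $C_0\setminus\Sigma$.}

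Indeed, modulo each power of the maximal ideal of $A$, the \'etale cover of $C_0\setminus\Sigma$ lifts uniquely. The same uniqueness identifies it with $B_x$ on the punctured formal neighborhood of $x$. These algebras glue \cite[Theorem 2.6]{Ar}, and Grothendieck's existence theorem algebraizes the result. The geometric fibers of $\cY$ have the same arithmetic genus and the same number of connected components as $Y_0$.

\begin{lem}\label{lem:general}
If $D$ has a realization in genus $g'$, then it has one over a general $s$-pointed curve of genus $g$.
\end{lem}

\begin{proof}
Adding trivial partitions, we may assume $2g-2+s>0$. Apply \S\ref{par:patch} to the universal deformation of $(C,x_1,\dots,x_s)$. Write $\widehat\cO_{\cC,x}=A[[t]]$, with $t$ defining the marked section when $x=x_i$, and extend each local ring of $Y$ constantly. This realizes $D$ over the geometric generic point of $\cM_{g,s}$, which is irreducible \cite{DM}. Hence $D$ is realized over a dense open subset.
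\end{proof}

\begin{lem}\label{lem:ops}
Let $f:Y\to C$ be a cover of type $D$. In each of the following cases there is a cover of type $D'$ whose source is a smooth deformation of the indicated curve $Y_0$.
\begin{enumerate}
\item[(a)] \emph{Splitting.} A part $a+b$ is replaced by two parts $a,b$, and $Y_0=Y$.
\item[(b)] \emph{Merging.} Two parts $a,b$ of one partition are replaced by $a+b$, and $Y_0$ is obtained by gluing the two corresponding points of $Y$ into a node.
\item[(c)] \emph{Joining.} $D'=D$, and $Y_0$ is obtained by gluing two points of an unramified, unmarked fiber into a node.
\item[(d)] \emph{Separating.} A partition $\mu$ is replaced by two partitions $\mu',\mu''$ whose parts greater than $1$, taken together, are those of $\mu$; and $Y_0=Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \S\ref{par:patch} with $A=k[[\eps]]$ and $\cC=C_A$. All local rings are deformed trivially except those described below. Let $t$ be a parameter at the relevant point of $C$.

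(a) Deform $t=z^{a+b}u(z)$, where $u$ is a unit, to $t=z^a(z-\eps)^bu(z)$.

(b) Choose parameters at the two points so that $t=z^au(z)$ and $t=y^bv(y)$ with $u(0)=v(0)=1$. The ring $A[[z,y]]/(zy-\eps^{a+b})$ contains
\[
Q=z^{-b}(z+\eps^b)^{a+b}
=\sum_{j<b}\tbinom{a+b}{j}\eps^{aj}y^{b-j}+\sum_{j\ge b}\tbinom{a+b}{j}\eps^{b(a+b-j)}z^{j-b},
\]
and $Q\equiv y^b+z^a\pmod\eps$. Put $t=Q\,u(z)v(y)$. On the generic fiber the only zero of $t$ is $z=-\eps^b$, and it has order $a+b$.

(c) Use $t=z+y$ on $zy=\eps$.

(d) At each point corresponding to a part greater than $1$ of $\mu''$, deform $t=h(z)$ to $t=h(z)+\eps$. Mark both $t=0$ and $t=\eps$. At every point of the fiber, the derivative of the local equation $h$ is a unit times a power of $z$. So the roots of $h(z)=\pm\eps$ are simple, and the two profiles are $\mu'$ and $\mu''$.
\end{proof}

If $D_1$ and $D_2$ have $g=0$ and the same $s$, let $D_1\sqcup D_2$ be the datum whose $i$-th partition is the union of their $i$-th partitions.

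\begin{cor}\label{cor:ops}
\begin{enumerate}
\item One splitting or merging changes each of $\gamma$ and $\rho$ by at most $1$. Splitting and separating do not increase $\gamma$.
\item If $d\ge2$, then $D$ has a realization in every genus $g'\ge\gamma(D)$.
\item We have $\gamma(D_1\sqcup D_2)\le\gamma(D_1)+\gamma(D_2)$, that is, $\rho(D_1\sqcup D_2)\le\rho(D_1)+\rho(D_2)+2$.
\item If $g=0$, then $\gamma(D)\le b(D)$.
\end{enumerate}
\end{cor}

\begin{proof}
Splitting a part of a realization preserves the genus and raises $\chi(D)$ by $1$. Merging raises the genus by $1$ and lowers $\chi(D)$ by $1$. Together with (d), this gives (1). Part (2) follows from (c). For (3), realize both data over the same marked line by Lemma~\ref{lem:general}, and join the two sources. By (3), a datum with $g=0$ and trivial partitions has $\gamma=0$. Now $b(D)$ mergings give (4).
\end{proof}

\subsection{From residue maps to lifts}
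Patching also handles the nodes of a semistable target, whether or not they are tame.

\begin{prop}\label{prop:lift}
A finite harmonic morphism of $\Lambda$-metrized complexes of $k$-curves whose residue maps are separable lifts to a finite, generically \'etale morphism of triangulated punctured $K$-curves. The ramification index at each puncture is the expansion factor of the corresponding infinite edge.
\end{prop}

\begin{proof}
Gluing the residue curves according to the finite edges gives a finite, generically \'etale morphism $Y_0\to C_0$ of connected nodal curves. The nodes of $Y_0$ are exactly the points over the nodes of $C_0$. Let $N$ be a common multiple of the expansion factors. Put $A=W(k)[[\eps_e]]$, with one variable for each finite edge $e$ of the target. By \cite{DM}, $C_0$ has a deformation $\cC$ over $A$ with equation $tt'=\eps_e^N$ at the node $e$. Lift the points corresponding to infinite edges to sections of $\cC$.

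Consider a node of $Y_0$ over $e$ with expansion factor $m$. On its two branches write $t=z^mu(z)$ and $t'=y^mv(y)$, with $u(0)=v(0)=1$. Lift $u,v$ to series $\tilde u,\tilde v$ over $W(k)$, and use the local deformation
\[
A[[z,y]]/(zy-\eps_e^{N/m}),\qquad t=z^m\,\frac{\tilde u(z)}{\tilde v(y)},\qquad t'=y^m\,\frac{\tilde v(y)}{\tilde u(z)}.
\]
Over a smooth point which is marked or is a branch point, lift $t=z^mu(z)$ to $t=z^m\tilde u(z)$. Here $t$ is chosen to define the section if the point is marked. By \S\ref{par:patch} we obtain a finite morphism $\cY\to\cC$ of semistable curves.

Since $K$ is complete and algebraically closed, there is a local homomorphism $W(k)\to\cO_K$ inducing the identity on $k$. Extend it to $A$ by sending $\eps_e$ to an element of valuation $\ell(e)/N$, where $\ell(e)$ is the length of $e$. After this base change the generic fibers are smooth, and the two nodes above have thickness $\ell(e)$ and $\ell(e)/m$.

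On each open annulus or punctured disc of the source, the map is $t=z^m\cdot(\text{unit})$. It has degree $m$, sends skeleton to skeleton, and has local degree $m$ along the skeleton. So the inverse image of the skeleton is the skeleton, and the induced morphism of metrized complexes is the given one.
\end{proof}

\begin{cor}\label{cor:glue}
Let $f_1,\dots,f_r$ be covers of degree $d$ with marked targets. Glue some of the marked points in pairs, paired points having the same profile, and glue the fibers over them so as to match the ramification indices. Suppose that the resulting source is connected. Let $D$ consist of the unpaired partitions, with $g$ the arithmetic genus of the glued target. Then $\rho(D)\le\sum_jR(f_j)$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:lift} over the completed algebraic closure of $k((\eps))$, with an infinite edge for each unpaired point. Let $\circ$ denote removal of the marked points and their fibers. Then $R(f)=d\chi(C^\circ)-\chi(Y^\circ)$, and both Euler characteristics are additive under gluing and smoothing.
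\end{proof}

\begin{proof}[Proof of Theorem A, assuming Theorem B]
A finite vertex $v$ of $\Gamma'$ defines a datum $D_v$ of degree $d_v$ and target genus $g(\phi(v))$, with one partition for each tangent direction at $\phi(v)$. We have $g_0(D_v)=g_0(v)$.

Choose a general pointed curve for each finite vertex of $\Gamma$. By Theorem B, each $D_v$ is realized in genus $g'(v)$ over the curve chosen for $\phi(v)$; if $d_v=1$ we take the identity. These covers form a morphism of metrized complexes, which lifts by Proposition~\ref{prop:lift}.

Conversely, the residue map at $v$ of any lift has degree $d_v$ and ramification indices $d_u$ \cite[Section 2]{ABBR2}. If it is separable, it realizes $D_v$, and so has genus at least $g_0(v)$. If it is inseparable, all the $d_u$ are divisible by $p$.
\end{proof}

\section{Deforming Frobenius}\label{sec:frob}

In this section we treat data of non-negative Euler characteristic.

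\begin{prop}\label{prop:low}
For each $s$ there is a constant $C(p,s)$ such that every datum $D=(d,0;\mu_1,\dots,\mu_s)$ with $\chi(D)\ge0$ and $w(D)\le s$ satisfies $\gamma(D)\le C(p,s)\log(2d)$.
\end{prop}

A \emph{block} is a collection of $p$ tame parts which are congruent to one another modulo $p$. Its sum is divisible by $p$, and no nonempty proper subsum is.

\begin{lem}\label{lem:frob}
Let $D=(d,0;\mu_1,\dots,\mu_s)$ with $p\mid d$, $d\ge2p$ and $\chi(D)>0$. Suppose that each $\mu_i$ is divided into blocks. Let $\bar D$ be the datum of degree $d/p$ obtained by replacing each block by its arithmetic mean. Then
\[
\gamma(D)\le\max\{2,\gamma(\bar D)\}.
\]
\end{lem}

\begin{proof}
Let $n$ be the total number of parts of $D$. Since $\chi(D)=(2-s)d+n$, we have
\[
\chi(\bar D)=\chi(D)/p<\chi(D).
\]
Put $h=\max\{2,\gamma(\bar D)\}$, and choose a realization $\bar f:\bar Y\to\PP^1$ of $\bar D$ in genus $h$. Its marked points $x_1,\dots,x_s$ stay fixed throughout the proof.

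Let $Z$ be the Deligne--Mumford stack of triples $(Y,f,(a_{ij}))$ of the following kind. The curve $Y$ is smooth and connected of genus $h$. The morphism $f:Y\to\PP^1$ has degree $d$ and may be inseparable. There is one point $a_{ij}\in Y$ for each part $\mu_{ij}$ of $\mu_i$; these points may coincide, and they satisfy
\begin{equation}\label{eq:fiber}
f^*(x_i)=\sum_j\mu_{ij}\,a_{ij}\qquad(1\le i\le s).
\end{equation}
Define $\bar Z$ in the same way from $\bar D$, and let $\bar z\in\bar Z$ be the point given by $\bar f$.

\emph{A lower bound for $\dim Z$.} Work \'etale locally on $\cM_h$. By \cite[Theorem II.1.7]{Ko}, every component of the space of pairs $(Y,f)$ has dimension at least
\[
3h-3+\chi(Y,f^*T_{\PP^1})=2d+2h-2.
\]
The points $a_{ij}$ add $n$ dimensions. Each condition \eqref{eq:fiber} is the inverse image of the diagonal of the $d$-th relative symmetric power of the universal curve. That symmetric power is smooth of relative dimension $d$, so the condition is locally given by $d$ equations. Hence $Z$ has dimension at least
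\[
2d+2h-2+n-sd=\chi(D)+2h-2
\]
at each of its points.

\emph{An upper bound for $\dim_{\bar z}\bar Z$.} Let $\bar E$ be the reduced inverse image of the $x_i$ in $\bar Y$. Since $\bar f$ is separable, the map
\[
d\bar f:\ T_{\bar Y}(-\bar E)\longrightarrow\bar f^*\bigl(T_{\PP^1}(-x_1-\dots-x_s)\bigr)
\]
is injective. Its cokernel $\mathcal N$ has length $\chi(\bar D)+2h-2$.

Given a tangent vector to $\bar Z$ at $\bar z$, trivialize the deformation of the pointed curve locally. The deformation of the map is then a local section of $\bar f^*T_{\PP^1}$, and \eqref{eq:fiber} says that this section vanishes along the divisors $\bar f^*(x_i)$. A change of trivialization alters it by an element of the image of $d\bar f$. We thus obtain an element of $H^0(\mathcal N)$. If it is zero, the trivializations can be chosen so that the map is undeformed. They then glue, because $d\bar f$ is injective, and the tangent vector is zero. Hence
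\[
\dim_{\bar z}\bar Z\le\chi(\bar D)+2h-2.
\]
This argument does not require $\bar D$ to be tame.

\emph{The inseparable locus.} Write $\bar Y=Y^{(p)}$, and let $F:Y\to\bar Y$ be the relative Frobenius. Each block corresponds to a point of $\bar E$. Place all the $a_{ij}$ of that block at the unique point of $Y$ above it. With $f=\bar f\circ F$, this defines a point $z\in Z$.

Let $U$ be the open neighborhood of $z$ on which points from different blocks are distinct. Let $I\subset U$ be the closed locus $df=0$, with its reduced structure. On $I$ all multiplicities of $f^*(x_i)$ are divisible by $p$. No nonempty proper subsum of a block is divisible by $p$, so the points of each block coincide on $I$. Moreover, the universal map over $I$ factors through the relative Frobenius. This gives a morphism $I\to\bar Z$ taking $z$ to $\bar z$. It is injective on isomorphism classes of $k$-points, as $k$ is perfect. Therefore
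\[
\dim_zI\le\chi(\bar D)+2h-2<\chi(D)+2h-2\le\dim_zZ.
\]

It follows that $Z$ contains a separable map. By \eqref{eq:fiber}, its profiles are obtained from the $\mu_i$ by merging parts. Splitting them again gives a realization of $D$ in genus $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Put $c=s(p^3+s)+2p+1$. If $b(D)<c$ or $d<2p$, then $\gamma(D)$ is bounded by Corollary~\ref{cor:ops}(4). Otherwise we modify $D$ in three steps.

First, split off a part equal to $1$ a total of $c$ times. Always take it from the same part until that part has become $1$, and only then pass to another. Afterwards $\chi\ge c$, and there are at most $s+1$ wild parts.

Second, in each partition form as many disjoint blocks as possible whose parts are congruent modulo $p^2$. The mean of such a block is congruent to its parts modulo $p$, so it is tame. At most $p^3+s$ parts are left over in the $i$-th partition. Let $r_i$ be their sum, and let $r\in\{0,\dots,p-1\}$ be the residue of $d$ modulo $p$, so that $r_i\equiv r\pmod p$. Replace the leftover parts by $r$ parts equal to $1$ and, if $r_i>r$, the block
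\[
(r_i-r-p+1,\,1,\dots,1).
\]
This takes at most $p^3+s$ mergings and $2p$ splittings in each partition.

Third, delete these $r$ parts equal to $1$ from each partition. This lowers $\chi$ by $2r$.

The resulting datum $D'$ has degree $d-r\ge 2p$ and is divided into blocks. It satisfies $\chi(D')\ge c-s(p^3+s)-2p>0$. By Corollary~\ref{cor:ops}(1),(3) and Lemma~\ref{lem:frob},
\[
\gamma(D)\le\gamma(\bar D')+c',
\]
where $c'$ depends only on $p$ and $s$. The datum $\bar D'$ has degree at most $d/p$, has $\chi>0$, and has at most one wild part in each partition. The proposition follows by induction on $d$.
\end{proof}

\section{Exchanging parts along Artin--Schreier covers}\label{sec:AS}

A tuple $(a_1,\dots,a_s)$ of positive integers prime to $p$ is \emph{Euclidean} if its entries greater than $1$ form, up to order, one of
\[
(2,2,2,2),\qquad(3,3,3),\qquad(2,4,4),\qquad(2,3,6).
\]
A multiset of positive integers is \emph{$a$-admissible} if all its parts are tame and at most two of them are smaller than $a$. The goal of this section is the following bound, which is uniform in $s$.

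\begin{prop}\label{prop:high}
Let $D=(d,0;\mu_1,\dots,\mu_s)$, and suppose that there is a Euclidean tuple $(a_1,\dots,a_s)$ such that each $\mu_i$ is $a_i$-admissible. Then $\rho(D)=O(\log 2d)$.
\end{prop}

\subsection{Exchanges}
Fix $q=p^4$, so that $q\ge16$.

\begin{defn}
Let $m\ge1$ be prime to $p$. Let $(\lambda_\alpha)_{\alpha\in\FF_q}$ be integers of either sign which are prime to $p$, are congruent to one another modulo $q$, and have sum $qm$. Suppose that the positive $\lambda_\alpha$ form a submultiset of a multiset $\mu$. The corresponding \emph{$m$-exchange} removes them from $\mu$ and inserts a part $-\lambda_\alpha$ for each negative $\lambda_\alpha$. Several exchanges in $\mu$ are \emph{disjoint} if they remove disjoint collections of parts of $\mu$.
\end{defn}

An $m$-exchange lowers the sum $|\mu|$ of the parts by $qm$. To it we attach the rational function
\[
P(z)=\prod_{\alpha\in\FF_q}(z-\alpha)^{\lambda_\alpha}.
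\]
The point is that, up to scaling, the germ of $P$ at $z=\infty$ depends only on $m$.

\begin{lem}\label{lem:germ}
The function $P$ has no critical point in $\mathbf A^1\setminus\FF_q$. There are $c\in k^\times$ and $y\in k((1/z))$, with $1/y$ a uniformizer, such that $P=c\,(y^q-y)^m$.
\end{lem}

\begin{proof}
Let $\lambda$ be one of the $\lambda_\alpha$. The first assertion follows from $dP/P=-\lambda\,dz/(z^q-z)$. By the congruences modulo $q$,
\[
P=z^{qm}(1-z^{1-q})^\lambda H^q\quad\text{with } H\in1+z^{-1}k[[z^{-1}]].
\]
Put $y_0=zH^{1/m}$ and $\kappa=\lambda/m\in k^\times$. Then $P=U^m$, where
\[
U=y_0^q\,(1-z^{1-q})^{\lambda/m}=y_0^q-\kappa y_0+\eta,\qquad \eta\in k[[z^{-1}]].
\]
By Hensel's lemma, $\eta=\delta^q-\kappa\delta$ for some $\delta\in k[[z^{-1}]]$. Choose $\theta\in k$ with $\theta^{q-1}=\kappa$, and put $y=(y_0+\delta)/\theta$. Then $U=\theta^q(y^q-y)$.
\end{proof}

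\begin{lem}\label{lem:surgery}
Let $D=(d,0;\mu_1,\dots,\mu_s)$ be tame. Let $e<d/q$ be a positive integer, and let $m_1,\dots,m_s$ be divisors of $e$ prime to $p$. Let $D'$ be obtained from $D$ by $e/m_i$ disjoint $m_i$-exchanges in $\mu_i$, for each $i$. Suppose we are given, over the same marked line,
\begin{itemize}
\item a realization $f':S\to\PP^1$ of $D'$, and
\item a cover $\psi:E\to\PP^1$ of degree $e$, with $E$ connected of genus at most $1$, which has index $m_i$ at every point over $x_i$ and is unramified elsewhere.
\end{itemize}
Then $\rho(D)\le R(f')+4q$.
\end{lem}

\begin{proof}
Choose $\sigma\in k(E)$ of degree $1$ or $2$, with simple poles, which is regular and unramified at all points over the $x_i$. In genus one, it suffices to compose a separable double cover $E\to\PP^1$ with a general translation of $E$ and a general automorphism of $\PP^1$.

Let $L$ be the completed algebraic closure of $k((\eps))$, and define $G\to E_L$ by
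\[
\xi^q-\xi=\sigma/\eps.
\]
This cover is totally ramified, with different exponent $2(q-1)$, over each pole of $\sigma$. It is \'etale elsewhere. So $G$ is connected, and the different of $G\to\PP^1_L$ has degree at most $4(q-1)$ outside the marked fibers. We will modify the analytic cover $G\sqcup S_L\to\PP^1_L$ over a small disc around each $x_i$.

\emph{The cover near $x_i$.} Write $m=m_i$. Let $t$ be a coordinate on $\PP^1_k$ vanishing at $x_i$, and put $\tau=t/\eps^m$. Choose $r',r\in|L^\times|$ with $1<r'<r<|\eps|^{-1/2}$, and set
\[
\Delta=\{|\tau|\le r\},\qquad \mathcal A=\{r'\le|\tau|\le r\}.
\]
The only $k$-point of $\PP^1$ in $\Delta$ is $x_i$. Since $D'$ is tame and $f'$ is defined over $k$, the part of $S_L$ over $\Delta$ is a disjoint union of discs $\tau=\zeta^\nu$. There is one for each part $\nu$ of the $i$-th partition of $D'$.

Let $x\in\psi^{-1}(x_i)$. Choose a formal parameter $u$ at $x$, over $k$, with $t=u^m$. It is a coordinate on the residue disc of $x$. Write $\sigma=\sigma_0+\sigma_1u+\cdots$, where $\sigma_1\ne0$, and put $u=\eps u'$. Over $\Delta$ we have $|u'|\le r$, so
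\[
\sigma/\eps=\sigma_0/\eps+\sigma_1u'+\eta,\qquad|\eta|\le|\eps|r^2<1.
\]
Both $\sigma_0/\eps$ and $\eta$ have the form $\beta^q-\beta$ with $\beta$ analytic on this disc; for $\eta$ take $\beta=-\sum_{j\ge0}\eta^{q^j}$. After translating $\xi$, the equation of $G$ becomes $y^q-y=\sigma_1u'$. Thus the part of $G$ over $\Delta$ is a disjoint union of $e/m$ discs $G_x$, with maps
\[
\tau=\sigma_1^{-m}(y^q-y)^m.
\]

\emph{The modification.} Match the points $x\in\psi^{-1}(x_i)$ with the exchanges in $\mu_i$. Let $P$ be the function of the exchange matched with $x$, and let $c$ be as in Lemma~\ref{lem:germ}. Let $T_x$ be the part over $\Delta$ of the cover $\tau=\sigma_1^{-m}c^{-1}P(z)$. Its profile over $\tau=0$ consists of the parts removed by the exchange, and it is \'etale over the rest of $\Delta$.

The part of $T_x$ over $\mathcal A$ lies in the residue discs of the poles of $P$. Formal changes of coordinate over $k$ converge on these residue discs. By Lemma~\ref{lem:germ}, the annulus near $z=\infty$ is therefore isomorphic over $\mathcal A$ to the restriction of $G_x$. Near a pole $\alpha\in\FF_q$, whose order $\nu=-\lambda_\alpha$ is prime to $p$, the annulus is isomorphic to the restriction of the disc $\tau=\zeta^\nu$ of $S_L$ belonging to that inserted part.

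We may thus replace $G_x$, together with the discs of $S_L$ belonging to the parts inserted by this exchange, by $T_x$, gluing over $\mathcal A$. Do this for all $x$ and all $i$. By rigid GAGA \cite{FvdP}, the result is an algebraic cover $f$ of $\PP^1_L$. It has type $D$. It is \'etale over the punctured discs and agrees with $G\sqcup S_L$ outside the discs. Since $D$ is tame,
\[
R(f)\le R(f')+4(q-1).
\]

Each of $G$ and $S_L$ stays connected when finitely many disjoint open discs are removed, and every component of $T_x$ meets the inverse image of $\mathcal A$. So the source of $f$ has at most two components. If there are two, join them by Lemma~\ref{lem:ops}(c), which adds $2$ to $R$.
\end{proof}

\subsection{Rounds}\label{par:rounds}
We use two kinds of covers $\psi$. Both exist for every position of the $x_i$.

The first is the identity. It shows that performing one $1$-exchange in every partition lowers $\rho$ by at most $4q$.

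For the second, let $(a_i)$ be Euclidean, let $h\le6$ be the least common multiple of its entries, and put $c_i=h/a_i$. Choose a coordinate $t$ in which all the $x_i$ are finite. The cyclic cover $y^h=\prod(t-x_i)^{c_i}$ is connected of genus one, has index $a_i$ over $x_i$, and is unramified elsewhere. We may compose it with a connected \'etale cover of any degree $N$ prime to $p$.

A \emph{round of size $N$} consists of $c_iN$ disjoint $a_i$-exchanges in $\mu_i$, for every $i$. It lowers the degree by $qhN$; we only consider rounds that leave the degree positive. Every positive integer is a sum of at most two positive integers prime to $p$. So by Lemma~\ref{lem:surgery}, \emph{a round of any size lowers $\rho$ by at most $8q$}.

It remains to show that $O(\log 2d)$ rounds suffice to reach bounded degree, and to treat bounded degree. Put $M=q^7$.

\begin{lem}\label{lem:bundle}
Let $m\le a\le6$ with $m$ prime to $p$, and let $\mu$ be $a$-admissible.
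\begin{enumerate}
\item If $|\mu|\ge M$, there is an $m$-exchange in $\mu$ whose result is $a$-admissible and has no part larger than $\max\{q^4,\max\mu\}$.
\item If $|\mu|\ge2M$ and $0\le\theta\le|\mu|$, there is an $m$-exchange in $\mu$ whose result is $a$-admissible and is the union of two multisets with sums within $M$ of $\theta$ and of $|\mu|-\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\mu$ has a part $\lambda\ge q^3$. Choose $\nu\in[q,2q)$ with $\nu\equiv-\lambda\pmod q$. Then
\[
\lambda-qm-(q-1)\nu=qn
\]
for an integer $n$, and $qn\ge\lambda-3q^2\ge0$. For any $0\le j\le n$, replacing $\lambda$ by
\begin{equation}\label{eq:split}
\nu+qj,\qquad\nu+q(n-j),\qquad\text{and $q-3$ copies of }\nu
\end{equation}
is an $m$-exchange. The new parts lie between $q$ and $\lambda$.

Suppose instead that all parts are less than $q^3$. Then some value $\lambda\ge a$ occurs at least $q$ times, since otherwise $|\mu|\le10+(q-1)q^6/2<M$. If $\lambda=m$, remove $q$ copies of it. If $\lambda>m$, replace $q-1$ copies by the single part $(q-1)\lambda-qm$. This part is at least $q-1-m\ge9$ and is less than $q^4$. Both operations are $m$-exchanges.

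(2) Lay the parts end to end along $[0,|\mu|]$, and let $\lambda$ be a part whose interval contains $\theta$. If $\lambda<q^3$, divide $\mu$ at the left end of this interval and apply (1) to the side with the larger sum.

If $\lambda\ge q^3$, let $\theta'$ be the distance from that left end to $\theta$. Use \eqref{eq:split} with $j=\min\{n,\lfloor\theta'/q\rfloor\}$. Put the part $\nu+qj$ on the left and the other new parts on the right; we have $|\nu+qj-\theta'|\le 3q^2$. In both cases the errors are at most $q^3+6q<M$.
\end{proof}

\begin{lem}\label{lem:bounded}
For fixed $d$, the function $\rho$ is bounded on tame data of degree $d$ with $g=0$.
\end{lem}

\begin{proof}
Suppose that a partition $\mu$ occurs twice in $D$, and let $D'$ be obtained by deleting both occurrences. The disjoint union of the maps $z\mapsto z^\lambda$, for $\lambda\in\mu$, has type $(d,0;\mu,\mu,(1^d))$ and has $R=0$. Glue it to a realization of $D'$ along an unramified fiber. Corollary~\ref{cor:glue} gives $\rho(D)\le\rho(D')$. Up to order there are only finitely many data of degree $d$ without a repeated partition, and Corollary~\ref{cor:ops}(4) bounds $\rho$ on them.
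\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
By Lemma~\ref{lem:bounded} we may assume $d\ge330M$. We will divide each partition into submultisets, called \emph{bundles}. Exchanges in different bundles are disjoint. The $i$-th partition remains $a_i$-admissible throughout, because every part inserted in Lemma~\ref{lem:bundle} is tame and larger than $6$. The letter $d$ always denotes the original degree.

\emph{Preparation.} Five times in succession, perform one $1$-exchange in every partition. In $\mu_i$, use Lemma~\ref{lem:bundle}(2) for the first $c_i-1$ of them, each time cutting off a bundle with $\theta=d/c_i$. Use Lemma~\ref{lem:bundle}(1) for the others. Afterwards the $i$-th partition consists of $c_i$ bundles with sums within $6M$ of $d/c_i$.

\emph{Making the parts bounded.} Suppose that, for every $i$, the $i$-th partition consists of $c_i2^j$ bundles with sums within $6M$ of $d/(c_i2^j)$. If $d/2^j\ge48M$, all these sums are at least $2M$. Apply Lemma~\ref{lem:bundle}(2) to each bundle, with $m=a_i$ and with $\theta$ half its sum. This is a round of size $2^j$. It gives the same situation for $j+1$, since the new errors are at most $3M+M$. After at most $\log_2d$ rounds we reach $d/2^j<48M$. Every part is then at most $54M$.

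\emph{Making the degree bounded.} Suppose that all parts are at most $54M$ and that the current degree $d'$ is at least $330M$. Put $N=\lfloor d'/(330M)\rfloor$. Choosing parts greedily, we find in the $i$-th partition $c_iN\le6N$ disjoint bundles with sums in $[M,55M)$. Apply Lemma~\ref{lem:bundle}(1) to each of them with $m=a_i$. This is a round of size $N$. It keeps all parts at most $54M$, and it lowers the degree by at least $d'/(660M)$. After $O(\log d)$ such rounds the degree is less than $330M$.

By Lemma~\ref{lem:bounded}, the final datum has $\rho=O(1)$. By \S\ref{par:rounds}, each of the $O(\log d)$ steps lowered $\rho$ by at most $8q$.
\end{proof}

\section{Covers with arbitrary profiles}\label{sec:proof}

\begin{thm}\label{thm:rho}
Every datum $D$ of degree $d$ satisfies
\[
\rho(D)\le\max\{w(D),\,\chi(D)-2\}+O(\log 2d).
\]
\end{thm}

\begin{proof}
For tame data the assertion is that $\rho(D)\le\max\{\chi(D),0\}+O(\log 2d)$. We prove this first.

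\emph{Step 1: $D$ is tame, $g=0$ and $s\le15$.} If $\chi(D)\ge0$, apply Proposition~\ref{prop:low}. So assume $\chi(D)<0$.

Lay the parts of each $\mu_i$ along $[0,d]$ in increasing order, and let $e_i(j)$ be the part covering $[j-1,j]$. Put $\kappa(j)=\sum_i(1-1/e_i(j))$. Then $\sum_{j\le d}\kappa(j)=b(D)>2d$. Let $n$ be the largest integer in $[0,d]$ with $\sum_{j\le n}\kappa(j)\le2n$. Then
\[
n<d,\qquad\kappa(n+1)>2,\qquad\sum_{j\le n}\kappa(j)>2n-s.
\]
Cut all the partitions at $n$, splitting at most one part in each. This gives data $D_1$ and $D_2$ of degrees $n$ and $d-n$; if $n=0$ we omit $D_1$.

The number $b(D_1)$ is at most $\sum_{j\le n}\kappa(j)$, and differs from it by at most $s$. So $0\le\chi(D_1)\le2s$. Also $w(D_1)\le s$. Proposition~\ref{prop:low} gives $\rho(D_1)=O(\log2d)$.

Put $e_i=e_i(n+1)$. These integers are prime to $p$ and satisfy $\sum(1-1/e_i)>2$, so at least three of them exceed $1$. There is a Euclidean tuple with $a_i\le e_i$ for all $i$:
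\begin{itemize}
\item If $p=2$, use $(3,3,3)$.
\item If $p$ is odd and at least four of the $e_i$ exceed $1$, use $(2,2,2,2)$.
\item Otherwise $p$ is odd and exactly three exceed $1$, say $e\le e'\le e''$. The sum of their reciprocals is less than $1$, so $e'\ge3$. If $e'\ge4$, use $(2,4,4)$. If $e'=3$, then $p\ge5$; use $(3,3,3)$ when $e=3$ and $(2,3,6)$ when $e=2$.
\end{itemize}
In the $i$-th partition of $D_2$, every part other than the cut piece is tame and at least $a_i$. If the cut piece is wild, split off a part $1$ from it. The partition is then $a_i$-admissible. Proposition~\ref{prop:high} and Corollary~\ref{cor:ops}(1) give $\rho(D_2)=O(\log2d)$. Finally,
\[
\rho(D)\le\rho(D_1)+\rho(D_2)+2+s=O(\log2d).
\]

\emph{Step 2: $D$ is tame and $g=0$.} Suppose that the parts greater than $1$ in two of the partitions have total sum at most $d$. Then we may collect them into a single partition. This preserves $\chi$, and by Lemma~\ref{lem:ops}(d) it suffices to treat the new datum. So we may assume that in all partitions but at most one, the parts greater than $1$ have sum greater than $d/2$. Such a partition has $d-l(\mu_i)>d/4$. By Step 1 we may also assume $s\ge16$.

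Let $\omega$ be the tame partition $(d)$ if $p\nmid d$, and $(d-1,1)$ if $p\mid d$. Choose three disjoint groups of five partitions with $d-l(\mu_i)>d/4$, and adjoin $\omega$ to each group. Each of these three data has
\[
\chi\le2d-5d/4-(d-2)\le2,
\]
and hence has $\rho=O(\log2d)$ by Step 1.

Form a fourth datum from the remaining partitions and three copies of $\omega$. As $\omega$ has at most two parts, it is $a$-admissible for every $a$. So Proposition~\ref{prop:high} applies, with $(3,3,3)$ or $(2,4,4)$ placed at the copies of $\omega$. Glue the first three realizations to the fourth along these copies. Corollary~\ref{cor:glue} gives $\rho(D)=O(\log2d)$.

\emph{Step 3: $D$ is tame and $g\ge1$.} Consider the datum with target genus $0$ formed by the $\mu_i$ and $2g$ copies of $\omega$. It has $\chi\le4$, so it has $\rho=O(\log2d)$ by Step 2. Gluing the copies of $\omega$ in pairs gives $\rho(D)=O(\log2d)$.

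\emph{Step 4: the general case.} Define a tame datum $D^t$ as follows. In each partition that has a tame part, merge all the wild parts into one tame part. Replace each partition consisting only of wild parts by $(d-1,1)$, and let $n$ be the number of such partitions.

One recovers $D$ from $D^t$ by exactly $w(D)$ splittings and mergings. Hence
\[
\rho(D)\le w(D)+\max\{\chi(D^t),0\}+O(\log2d).
\]
If $n\ge2$, then $\chi(D^t)\le4$. If $n\le1$, then $w(D)+\chi(D^t)=\chi(D)+2n\le\chi(D)+2$. The theorem follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem B]
By the definition of $g_0(D)$, we have
\[
\chi(D)+2g_0(D)-2\ge\max\{w(D),\chi(D)-2\}.
\]
So Theorem~\ref{thm:rho} gives $\gamma(D)\le g_0(D)+C_p\log d$ for $d\ge2$. All the constants used above are effective. Corollary~\ref{cor:ops}(2) gives a realization in every larger genus, and Lemma~\ref{lem:general} gives one over a general pointed curve.
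\end{proof}

\begin{rem}
If $p$ is odd and $D$ is tame, the cover in Theorem B can be taken tamely ramified everywhere. At a ramification point outside the marked fibers, with local equation $t=h(z)$, use \S\ref{par:patch} to deform to $t=h(z)+\eps(z^2+2cz)$. Choose $c\in k$ so that the series $h'-(z+c)h''\in k[[z]]$ is nonzero; this excludes at most one value. On the generic fiber, a common zero of the first two derivatives would be a zero of this series, so $z=0$. This would force $h''(0)+2\eps=0$, which is impossible. Thus the new ramification indices are at most $2$.

Consequently, if $p$ is odd and $\phi$ is tame, the lift in Theorem A can be chosen to induce a tame harmonic morphism of metrized complexes.
\end{rem}

\begin{eg}\label{eg:power}
A classical obstruction (compare \cite{EKS}) shows that $g_0$ itself need not be attained, whatever $p$ is. Let $m\ge2$ be prime to $p$ and let $n\ge3$. Choose $e$ prime to $p$ with $n<e<2n$, and consider
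\[
D=\bigl(mn,\,0;\ (m^n),\ (m^n),\ (e,1^{mn-e})\bigr),
\]
where exponents denote repeated parts. This datum is tame and has $\chi(D)=2n-e+1\ge2$, so $g_0(D)=0$. A realization in genus zero, with $x_1=0$ and $x_2=\infty$, would be the $m$-th power of a rational function of degree $n$. Its indices over $x_3$ would then be at most $n$. Hence $\gamma(D)>g_0(D)$.
\end{eg}

\end{document}
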